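\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathbf n}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}

\title{Counting fibers whose Veech groups contain parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fibered hyperbolic $3$--manifold with first Betti number $b\geq 2$ has on the order of $R^b$ fibers with $|\chi|\leq R$. We prove, without assuming Lehmer's Conjecture, that only $O(R^{b-1})$ of them have a parabolic element in their Veech group. For every $b$ we construct a manifold that attains this rate of growth.
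\end{abstract}

\maketitle

\section{Introduction}

Every pseudo-Anosov homeomorphism $f$ of an orientable surface of finite type is affine for a flat structure $(X,q)$, which is unique up to affine deformation. Little is known about the other elements of the orientation preserving affine group $\Aff_+(X,q)$. One expects a typical $f$ to be \emph{lonely}, meaning that $\langle f\rangle$ has finite index in this group; see \cite{HMSZ} and \cite[Conjecture~1.1]{LRRSV}. A more accessible consequence of loneliness is the absence of parabolic elements.

Leininger, Rafi, Rouse, Shinkle and Verberne \cite{LRRSV} studied this property for the fibers of a single $3$--manifold. Let $M$ be an orientable hyperbolic $3$--manifold of finite volume with $b=b_1(M)\geq 2$. Let $F$ be an open fibered face of its Thurston norm ball, $\C$ the open cone over $F$, and $\C_\Z$ the set of primitive integral classes in $\C$. Each $\alpha\in\C_\Z$ has a fiber $S_\alpha$ with $|\chi(S_\alpha)|=\|\alpha\|_T$, a pseudo-Anosov monodromy $f_\alpha$ with stretch factor $\lambda_\alpha$, and a flat structure $(X_\alpha,q_\alpha)$. We call $\alpha$ \emph{parabolic} if $\Aff_+(X_\alpha,q_\alpha)$ contains a parabolic element, and we put
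\[ N(R)=\#\{\alpha\in\C_\Z \mid \alpha \text{ is parabolic and } \|\alpha\|_T\leq R\}. \]
Assuming Lehmer's Conjecture, \cite[Theorem~1.3]{LRRSV} shows that the parabolic classes project to a discrete subset of $F$. Discreteness gives $N(R)=o(R^b)$, but it says nothing about classes near $\partial\C$, and it does not decide whether $N(R)$ can be unbounded.

We determine the largest possible growth rate of $N(R)$. The codimension one faces of $\C$, which we call its \emph{walls}, are cut out by primitive classes $w_1,\ldots,w_m\in H_1(M;\Z)/\text{torsion}$ that are positive on $\C$. We measure the distance from $\alpha\in\C_\Z$ to $\partial \C$ by the positive integer
\[ \depth(\alpha)=\min_j \alpha(w_j). \]

\begin{theorem}\label{T:count}
For every $M$ and $\C$ as above there is a constant $C$ such that, for all $R\geq 2$,
\[ N(R)\leq CR^{b-1}. \]
More precisely, among the parabolic classes of norm at most $R$,
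\begin{enumerate}
\item at most $CR^{b-2}(\log R)^8$ have depth greater than $C$, and
\item none has depth greater than $C(\log R)^3$.
\end{enumerate}
\end{theorem}

Thus, apart from a set of lower order, the parabolic classes lie on finitely many hyperplanes parallel to the walls. They can fill a positive proportion of such a hyperplane, so the bound on $N(R)$ is optimal for every $b$.

\begin{theorem}\label{T:sharp}
For every $b\geq 2$ there are an orientable cusped hyperbolic $3$--manifold with first Betti number $b$, a fibered cone, and a constant $c>0$ such that $N(R)\geq cR^{b-1}$ for all large $R$.
\end{theorem}

In particular, ``discrete'' cannot be replaced by ``finite'' in \cite[Theorem~1.3]{LRRSV}, and a fibered face can carry infinitely many monodromies that are not lonely. We also give two unconditional criteria for finiteness. Theorem~\ref{T:finite} removes Lehmer's Conjecture from \cite[Theorem~4.2]{LRRSV}. Theorem~\ref{T:circle} shows that when $b=2$, infinitely many parabolic classes can occur only if the Teichm\"uller polynomial has a factor of a special kind.

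As in \cite{LRRSV}, where the strategy is credited to Hodgson, we start from the Hubert--Lanneau obstruction to parabolics and use Descartes's rule of signs to bound the Mahler measure of $\lambda_\alpha$. Part (2) of Theorem~\ref{T:count}, which already implies discreteness, then follows quickly from Dobrowolski's theorem. The sharp count depends on part (1). For this we show that the stretch factors of deep parabolic classes fall into exponentially small clusters, and that a discriminant inequality limits the size of each cluster.

Some questions remain open. Lehmer's Conjecture would imply that the exceptional set in part (1) is empty (Remark~\ref{R:Lehmer}), and we have not been able to prove this unconditionally. The difficulty is to control reciprocal factors of sparse polynomials; compare \cite{FG,MS}. We do not know whether Theorem~\ref{T:sharp} holds for closed manifolds. Finally, we do not show that any monodromy is lonely, so \cite[Question~1.2]{LRRSV} is not settled here.

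\section{Definitions and background}

\subsection{Fibered cones}\label{S:cones}

Let $G=H_1(M;\Z)/\text{torsion}$. For $\Theta=\sum_g \theta_g\, g\in\Z[G]$ and an integral class $\alpha$, write $\Theta^\alpha(t)=\sum_g \theta_g t^{\alpha(g)}$. We use the following results of McMullen \cite[\S\S4--6]{Mc}, which build on work of Fried \cite{Fr} and Matsumoto \cite{Mat}.

\begin{theorem}\label{T:McMullen}
There are a function $\mathfrak h\colon\C\to\R_+$, homogeneous of degree $-1$, and an element $\Theta\in\Z[G]$, the Teichm\"uller polynomial, with the following properties.
\begin{enumerate}
\item The function $1/\mathfrak h$ is real analytic and strictly concave on $F$.
\item For $\alpha\in\C_\Z$ we have $\mathfrak h(\alpha)=\log\lambda_\alpha$, and $\lambda_\alpha$ is a root of $\Theta^\alpha$ of largest modulus.
\item There is $g_0$ in the support of $\Theta$ such that $\alpha\in\C$ if and only if $\alpha(g_0)>\alpha(g)$ for every other $g$ in the support.
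\end{enumerate}
\end{theorem}

By (1) and homogeneity, $1/\mathfrak h$ is injective on rays from the origin and strictly concave on every other segment in $\C$. This gives the following.

\begin{corollary}\label{C:two}
An affine line meets each level set of $\mathfrak h$ in at most two points.
\end{corollary}

Write $\Theta=g_0\big(c_0+\sum_{i=1}^r c_ig_i^{-1}\big)$ with nonzero integers $c_i$, and set $L=\sum_{i=0}^r|c_i|$. Then
\[ \C=\{\alpha\mid \alpha(g_i)>0 \text{ for } 1\leq i\leq r\}. \]
Since $\C$ contains no line, $g_1,\ldots,g_r$ span $G\otimes\R$. For $\alpha\in\C_\Z$, the number $1/\lambda_\alpha$ is a root of least modulus of
\[ P_\alpha(x)=c_0+\sum_{i=1}^r c_ix^{\alpha(g_i)}\in\Z[x]. \]
In particular no conjugate of $\lambda_\alpha$ has modulus greater than $\lambda_\alpha$, so distinct stretch factors are never conjugate. We also recall that stretch factors are algebraic units \cite{Fr2}.

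\subsection{Veech groups and trace fields}

The Veech group of $(X,q)$ is the Fuchsian group formed by the derivatives of the elements of $\Aff_+(X,q)$. If it contains both a hyperbolic and a parabolic element, it is nonelementary, and its trace field is totally real by Hubert--Lanneau \cite{HL}. The trace field is generated by the trace of any hyperbolic element \cite{KS,Mc2}. These results also hold for quadratic differentials \cite[\S2.4]{LRRSV}, and they give the following.

\begin{theorem}\label{T:HL}
If $\alpha$ is parabolic, then $\Q(\lambda_\alpha+\lambda_\alpha^{-1})$ is totally real.
\end{theorem}

We call $\alpha\in\C_\Z$ \emph{totally real} if this field is totally real. All our upper bounds are proved for totally real classes.

To produce parabolics we use Thurston's construction \cite[\S6]{Th}; see also \cite{Le}. Let $A$ and $B$ be transverse multicurves, with parallel components allowed, such that each complementary region of $A\cup B$ is a disk or a once-punctured disk with at least four corners. Give each curve $\gamma_j$ of $A$ or $B$ a positive integer weight $m_j$. Let $T_A$ and $T_B$ be the corresponding products of the Dehn twists $T_{\gamma_j}^{m_j}$, and let $\mu$ be the spectral radius of the matrix
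\begin{equation}\label{E:matrix}
\big(\sqrt{m_im_j}\;i(\gamma_i,\gamma_j)\big)_{i,j}.
\end{equation}
The Perron--Frobenius eigenvector determines a flat structure, with one rectangle for each point of $A\cap B$, in which $T_A$ and $T_B$ are affine with derivatives
\[ \begin{pmatrix}1&\mu\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}. \]
An orientation preserving homeomorphism that preserves $A$, $B$ and the weights is isotopic to an affine map with derivative $\pm I$.

\subsection{Mahler measure}

The Mahler measure $\M(P)$ of a monic polynomial is the product of the moduli of its roots outside the unit circle. For an algebraic integer $\lambda$, we write $\M(\lambda)$ for the Mahler measure of its minimal polynomial, and $h(\lambda)=\log\M(\lambda)/\deg\lambda$ for its Weil height. If $\lambda$ is a unit, then $\M(1/\lambda)=\M(\lambda)$. We need a weak form of Dobrowolski's theorem \cite{Do}.

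\begin{theorem}\label{T:Dob}
There is an absolute constant $c>0$ such that every algebraic integer $\lambda>1$ of degree $d$ satisfies $\log\M(\lambda)\geq c(\log 3d)^{-3}$.
\end{theorem}

\section{Examples}\label{S:examples}

In this section we prove Theorem~\ref{T:sharp}. Put $s=b-1$. The monodromies are products of twists indexed by a star-shaped tree with $s$ arms, arranged so that the lengths of the arms can be changed without changing the mapping torus. For related uses of Coxeter graphs, see Leininger \cite{Le} and Hironaka \cite{Hi}.

\subsection{The monodromies}

Choose disjoint closed disks $D_1,\ldots,D_s$ in the plane. Give $D_i$ polar coordinates $(\rho,\theta)$ with $\rho\leq 2$, let $o_i$ be its center, and let $Z_i$ be the circle $\rho=1$. Choose a closed topological disk $\Omega$ that meets each $D_i$ exactly in the set $\{\rho\geq 1/2,\ |\theta|\leq 1/10\}$. Let $\gamma=\partial\Omega$, and fix a point $p_0$ in the interior of $\Omega$ outside all the $D_i$. Set $Y=\mathbb C-\{o_1,\ldots,o_s\}$.

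Let $\n=(n_1,\ldots,n_s)$ be a vector of even integers $n_i\geq 4$. Take points $p_{i,1},\ldots,p_{i,n_i}$ in counterclockwise order on $Z_i$, with the last in the interior of $\Omega$ and the others outside $\Omega$. Let $S_\n$ be $Y$ punctured at these points and at $p_0$. Let $\delta_i$ be the braid that slides each $p_{i,j}$ counterclockwise along $Z_i$ to the next point. Then $\delta_i^{n_i}$ is a Dehn twist about $\partial D_i$, and we take all twists and half twists to have this handedness. For an even integer $k\geq 6$, define
\[ f_\n=T_\gamma^k\,\delta_1\cdots\delta_s. \]

Consider the double cover of $S_\n$ with nontrivial monodromy around each of the points $o_i$, $p_{i,j}$ and $p_0$. Filling in the punctures over $p_{i,j}$ and $p_0$ gives a connected branched double cover $\widehat S_\n\to Y$, with covering involution $\iota$. Every braid fixing the $o_i$ has two lifts to $\widehat S_\n$.

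\begin{lemma}\label{L:parabolic}
Both lifts of $f_\n$ are pseudo-Anosov, and their affine groups contain parabolic elements.
\end{lemma}

\begin{proof}
For $1\leq j<n_i$, let $e_{i,j}\subset Z_i$ be the arc from $p_{i,j}$ to $p_{i,j+1}$, and let $\sigma_{i,j}$ be the half twist about it. Let $e_{i,0}$ be the boundary of a thin neighborhood of the radius from $o_i$ to $p_{i,1}$. Then
\[ \delta_i=T_{e_{i,0}}\,\sigma_{i,1}\cdots\sigma_{i,n_i-1}. \]
Indeed, the half twists advance the first $n_i-1$ points and carry the last one backwards to $p_{i,1}$ along the inside of $Z_i$, after which $T_{e_{i,0}}$ takes it once counterclockwise around $o_i$.

So $f_\n$ is a product with one factor for $\gamma$ and one for each $e_{i,j}$. The intersection graph of these curves and arcs is a tree, with center $\gamma$ and arms $e_{i,n_i-1},\ldots,e_{i,0}$. Factors at nonadjacent vertices commute, so the products in all possible orders are conjugate in the group that the factors generate \cite[Ch.~V, \S6.1, Lemma~1]{Bo}.

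Two-color the tree, and let $A$ and $B$ be the preimages in $\widehat S_\n$ of the two color classes. These are transverse multicurves. The half twist $\sigma_{i,j}$ lifts to the Dehn twist about the preimage of $e_{i,j}$, and $T_{e_{i,0}}$ lifts to the product of the twists about the two curves over $e_{i,0}$. The curve $\gamma$ has either two preimages, which we give weight $k$, or one, which we give weight $k/2$. In either case $T_\gamma^k$ lifts to the resulting multitwist. Give all other curves weight $1$. The two lifts of $f_\n$ are then conjugate to $T_AT_B$ and $\iota T_AT_B$.

In the sphere, the union of $\gamma$ and the $e_{i,j}$ has $s+2$ complementary disks, containing respectively $p_0$, the points $o_i$, and $\infty$. The region over the first is a disk with $4s$ corners. The region over the disk containing $o_i$ is a once-punctured disk with four corners. Over the last there are one or two once-punctured disks, each with at least four corners. Thus Thurston's construction applies.

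The matrix \eqref{E:matrix} is symmetric and nonnegative. Its entry for a curve over $\gamma$ and the curve over $e_{1,n_1-1}$ is $\sqrt k$ or $2\sqrt{k/2}$, so $\mu>2$. The derivative of $T_AT_B$ has trace $2-\mu^2<-2$, and $\iota$ has derivative $\pm I$. Hence $T_AT_B$ and $\iota T_AT_B$ are affine pseudo-Anosov maps of a flat structure on which $T_A$ is parabolic.
\end{proof}

Next we control the Betti number. Let $\n^0=(4,\ldots,4)$.

\begin{lemma}\label{L:betti}
For some $k\in\{6,8\}$, some lift $\widehat f$ of $f_{\n^0}$ has a mapping torus with first Betti number $s+1$.
\end{lemma}

\begin{proof}
Split $H_1(\widehat S_{\n^0};\R)=H^+\oplus H^-$ into the eigenspaces of $\iota$. Both lifts act trivially on $H^+\cong H_1(Y;\R)\cong\R^s$. It therefore suffices to find a lift with no nonzero fixed vector in $H^-$.

Let $\widehat\delta$ be the lift of $\delta_1\cdots\delta_s$ supported in the preimages $\widehat D_i$ of the disks $D_i$. The curve $\partial D_i$ encloses five points with nontrivial monodromy, so its preimage is connected. Since $\delta_i^4$ is the twist about $\partial D_i$, the map $\widehat\delta^{\,4}$ acts on $H_1(\widehat D_i;\R)$ as $\iota$. Suppose that $v\in H^-$ and $\widehat\delta v=-v$. Then $v=\frac12(v-\widehat\delta v)$ is supported in $\bigcup\widehat D_i$, and so $v=\widehat\delta^{\,4}v=\iota v=-v$. Thus $I+\widehat\delta$ is invertible on $H^-$.

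Let $\tau$ be the lift of $T_\gamma^2$ supported near the preimage of $\gamma$. The curves over $\gamma$ are disjoint, and their span meets $H^-$ in a subspace of dimension at most one. So $\tau^j$ acts on $H^-$ as $I+jE$, where $E$ has rank at most one. The determinant of $I+\tau^j\widehat\delta$ on $H^-$ is therefore an affine function of $j$. It is nonzero at $j=0$, and hence at some $j\in\{3,4\}$. Take $k=2j$ and $\widehat f=\iota\tau^j\widehat\delta$.
\end{proof}

\subsection{The manifold}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Fix $k$ and $\widehat f$ as in Lemma~\ref{L:betti}, and let $\T=\R/\Z$. Define $\phi_i\colon Z_i\to\T$ by $\phi_i=\theta/2\pi$. Let $\Lambda\subset Y\times\T$ be the link consisting of $\{p_0\}\times\T$ and the graphs of the $\phi_i$. If $\nu$ is a thin annular neighborhood of $\gamma$, then $\nu\times\{0\}$ misses $\Lambda$. Let $W$ be obtained by cutting $Y\times\T$ along $\nu\times\{0\}$ and regluing by $T_\gamma^k$.

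Join $o_i$ to $\infty$ by a properly embedded ray that is radial in $D_i$ and misses $\Omega\cup\nu$ and the other disks. Choose a smooth map $u_i\colon Y\to\T$ that vanishes outside a thin neighborhood of this ray and is weakly increasing of degree one on $Z_i$. Define
\[ \pi_\n(z,t)=t+\sum_{i=1}^s(n_i-1)u_i(z). \]
Near $(\Omega\cup\nu)\times\T$ this map equals $t$, so it defines a fibration $W\to\T$. On the graph of $\phi_i$ it restricts to the covering $\phi_i+(n_i-1)u_i$ of degree $n_i$, exactly one of whose zeros lies in $\Omega$. In the coordinates $(z,\pi_\n)$ on $Y\times\T$, the link $\Lambda$ is therefore the closure of the braid $\delta_1\cdots\delta_s$, and the regluing takes place along $\nu$ in the level $0$. Hence $\pi_\n$ is a fibration of $W-\Lambda$ with fiber $S_\n$ and monodromy $f_\n$.

Let $M$ be the mapping torus of $\widehat f$. It has $b_1(M)=s+1=b$, and it is hyperbolic by Lemma~\ref{L:parabolic} and Thurston's hyperbolization theorem \cite{Ot}. It is a double cover of $W$ branched over $\Lambda$, and so is determined by a homomorphism $\omega\colon H_1(W-\Lambda;\Z)\to\Z/2$.

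In $S_\n$, small loops around $p_0$ and the $p_{i,j}$ are meridians of $\Lambda$. A small loop around $o_i$ differs in homology from the corresponding loop in $S_{\n^0}$ by $\pm(n_i-4)$ times a circle $\{z\}\times\T$, and $n_i-4$ is even. So $\omega$ is nonzero on all these loops. It follows that $\pi_\n$ lifts to a fibration of $M$ with fiber $\widehat S_\n$ whose monodromy is a lift of $f_\n$. Its class $\alpha_\n$ is primitive because the fiber is connected, and it is parabolic by Lemma~\ref{L:parabolic}.

The class $\alpha_\n$ is represented by the pullback of $dt+\sum(n_i-1)\,du_i$. The forms $du_i$ give a basis of $H^1(Y;\R)$, so the classes $\alpha_\n$ are distinct. Every convex combination of the forms $d\pi_\n$ is positive on $\partial/\partial t$ and along $\Lambda$. Its pullback is thus nonsingular on $M$ and on the cusp tori. By \cite{ThNorm}, the convex hull of the $\alpha_\n$ lies in the union of the open fibered cones, and being connected it lies in one of them. Finally,
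\[ \|\alpha_\n\|_T=|\chi(\widehat S_\n)|=2s-1+n_1+\cdots+n_s, \]
and for large $R$ this is at most $R$ for at least $cR^s$ vectors $\n$.
\end{proof}

\section{Few Veech groups have parabolics}

We return to an arbitrary fibered cone and the notation of \S\ref{S:cones}. The letters $c$ and $C$ denote positive constants that depend only on $M$ and $\C$ and may change from line to line. For $\alpha\in\C_\Z$ we abbreviate
\[ \lambda=\lambda_\alpha,\qquad \ell=\log\lambda,\qquad d=\deg\lambda,\qquad a_i=\alpha(g_i),\qquad n=\max_i a_i, \]
where $1\leq i\leq r$. Note that $d\leq n\leq C\|\alpha\|_T$.

\begin{lemma}\label{L:basic}
Every $\alpha\in\C_\Z$ satisfies
\begin{equation}\label{E:depth}
\ell\,\min_i a_i\leq\log L\qquad\text{and}\qquad \ell\,\depth(\alpha)\leq C.
\end{equation}
If $\alpha$ is totally real, then all but at most $2r$ conjugates of $\lambda$ lie on the unit circle, and
\begin{align}
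\log\M(\lambda)&\leq 2r\ell, \label{E:mahler}\\
\ell&\geq c(\log 3d)^{-3}, \label{E:dob}\\
d&\leq Cn\ell. \label{E:degree}
\end{align}
\end{lemma}

\begin{proof}
The equation $P_\alpha(e^{-\ell})=0$ gives $1\leq|c_0|\leq Le^{-\ell\min a_i}$. Each $g_i$ is positive on $\C$, so it is a nonzero nonnegative real combination of the $w_j$. Hence $a_i\geq c\,\depth(\alpha)$, which proves \eqref{E:depth}.

Suppose that $\alpha$ is totally real. For each conjugate $t$ of $\lambda$ the number $t+t^{-1}$ is real, so $t$ is real or $|t|=1$. By Descartes's rule, $P_\alpha$ has at most $r$ positive and $r$ negative roots. So at most $2r$ conjugates lie off the unit circle, and each has modulus at most $\lambda$. This is the argument of \cite[\S4]{LRRSV}, and it gives \eqref{E:mahler}. Theorem~\ref{T:Dob} then gives \eqref{E:dob}.

For \eqref{E:degree} we use the congruence underlying \cite{Do}. Fix $r+1$ primes greater than $2L$. Since $P_\alpha$ has at most $r$ positive roots, one of these primes $p$ has $P_\alpha(\lambda^{-p})\neq0$. As $P_\alpha(x^p)\equiv P_\alpha(x)^p \pmod p$, the number $P_\alpha(\lambda^{-p})/p$ is a nonzero algebraic integer. Taking its norm from $\Q(\lambda)$ gives $p^d\leq L^d\M(\lambda)^{pn}$. Thus $d\log2\leq pn\log\M(\lambda)\leq 2rpn\ell$.
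\end{proof}

By a \emph{truncation} of $P_\alpha$ we mean a polynomial
\[ Q(x)=c_0+\sum_{i\in I}c_ix^{a_i},\qquad I\subset\{1,\ldots,r\}. \]
The next lemma, an elementary inequality of Tur\'an type, says that a truncation is small only on a few short intervals, whatever its degree.

\begin{lemma}\label{L:sublevel}
If $Q$ is a truncation and $0<\eta<1$, then $\{x\in[0,1]: |Q(x)|\leq\eta\}$ is a union of at most $2r$ intervals, each of length at most $2r\eta^{1/r}$.
\end{lemma}

\begin{proof}
Since $|Q(0)|\geq1$, the left endpoint of each component is a positive root of $Q-\eta$ or $Q+\eta$. By Descartes's rule there are at most $2r$ such roots.

Let $[x_1,x_0]$ be a component, and put $\omega=(x_1/x_0)^{1/r}$. Define an operator $E$ by $(E\phi)(x)=\phi(\omega x)$. The operator $\prod_{i\in I}(E-\omega^{a_i})$ kills the nonconstant terms of $Q$, so it sends $Q$ to the constant $c_0\prod_{i\in I}(1-\omega^{a_i})$. This constant has modulus at least $(1-\omega)^r$. Evaluating at $x_0$ expresses it as a linear combination of the values $Q(\omega^jx_0)$, $0\leq j\leq r$, with coefficients whose moduli sum to at most $2^r$. Hence $(1-\omega)^r\leq2^r\eta$, and
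\[ x_0-x_1\leq1-\omega^r\leq r(1-\omega)\leq2r\eta^{1/r}.\qedhere \]
\end{proof}

We also need a version of Mahler's root separation inequality \cite{Ma} for a cluster of roots.

\begin{lemma}\label{L:cluster}
Let $\Pi\in\Z[x]$ be monic and squarefree of degree $\Delta$. If $\Pi$ has $J$ roots in a subinterval of $[0,1]$ of length at most $\rho$, then
\[ 1\leq(\rho\Delta)^{J(J-1)/2}\,\Delta^{\Delta/2}\,\M(\Pi)^{\Delta}. \]
\end{lemma}

\begin{proof}
Form the Vandermonde matrix with rows $v(x)=(1,x,\ldots,x^{\Delta-1})$, where $x$ runs over the roots of $\Pi$. The square of its determinant is a nonzero integer. Let $x_1,\ldots,x_J$ be the given roots, and replace each row $v(x_j)$ by the divided difference $v[x_1,\ldots,x_j]$. This divides the determinant by $\prod_{i<j}(x_j-x_i)$, which has modulus at most $\rho^{J(J-1)/2}$. By the mean value theorem for divided differences, the entries of the $j$th new row have modulus at most $\Delta^{j-1}$, so that row has length at most $\Delta^{1/2}\Delta^{j-1}$. Every other row $v(x)$ has length at most $\Delta^{1/2}\max(1,|x|)^\Delta$. The lemma follows from Hadamard's inequality.
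\end{proof}

The following proposition takes the place of Lehmer's Conjecture.

\begin{proposition}\label{P:small}
There is $\epsilon>0$ such that, for all $R\geq2$, at most $CR^{b-2}(\log R)^8$ totally real classes $\alpha$ satisfy $\|\alpha\|_T\leq R$ and $\log\lambda_\alpha<\epsilon$.
\end{proposition}

\begin{proof}
Put $K=100r^2$. We will choose $\epsilon<1$ small in terms of $M$ and $\C$. Given a class $\alpha$ as in the statement, let $D$ and $\ell_0$ be the integral powers of $2$ with
\[ D\leq d<2D,\qquad \ell_0\leq\ell<2\ell_0. \]
By \eqref{E:dob},
\begin{equation}\label{E:range}
c(\log 6D)^{-3}\leq\ell_0<\epsilon.
\end{equation}
By taking $\epsilon$ small, we may therefore assume that $D$ and $D\ell_0/\log D$ exceed any given constant. Let $I=\{i\mid a_i\leq KD\}$, and choose an index $i_0$ for which $a_{i_0}$ is least. We call $(D,\ell_0,I,i_0)$ the \emph{type} of $\alpha$. Let $U\subset G\otimes\R$ be the span of $\{g_i\}_{i\in I}$, and let $u=\dim U$.

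\smallskip
\emph{Step 1: $i_0\in I$ and $1\leq u\leq b-1$.} By \eqref{E:depth} we have $a_{i_0}\leq\ell_0^{-1}\log L\leq KD$, so $i_0\in I$. Suppose that $u=b$. Then every $g_i$ is a linear combination of $\{g_j\}_{j\in I}$, with bounded coefficients since there are only finitely many sets $I$. Thus $n\leq CD\leq Cd$, and \eqref{E:degree} gives $d\leq Cd\epsilon$. This is impossible for small $\epsilon$.

\smallskip
\emph{Step 2: the classes of a given type with a given restriction to $U$ have at most $C\ell_0^{-1}\log D$ distinct stretch factors.} These classes share the truncation $Q$ defined by $I$. The omitted exponents exceed $KD$, so each stretch factor $\lambda$ satisfies
\[ |Q(1/\lambda)|\leq Le^{-KD\ell_0}<1. \]
By Lemma~\ref{L:sublevel}, the numbers $1/\lambda$ lie in at most $2r$ subintervals of $[0,1]$ of length at most
\[ \rho=2rL^{1/r}e^{-KD\ell_0/r}. \]
Let $J=\lceil\ell_0^{-1}\log D\rceil$, so that $2\leq J\leq D/2$. It suffices to show that none of the intervals contains $J$ of these numbers.

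Suppose that one does, and let $\Pi$ be the product of their minimal polynomials. The numbers are pairwise nonconjugate units, so $\Pi$ is monic and squarefree. Its degree satisfies $\Delta\leq2JD\leq D^2$, and $\log\M(\Pi)\leq4rJ\ell_0$ by \eqref{E:mahler}. Since $D\ell_0/\log D$ is large, $\log(\rho\Delta)\leq-KD\ell_0/(2r)$. Take logarithms in Lemma~\ref{L:cluster}, and use $J(J-1)/2\geq J^2/4$ and $\log D\leq J\ell_0$. We obtain
\begin{align*}
0&\leq-\frac{K}{8r}J^2D\ell_0+2JD\log D+8rJ^2D\ell_0\\
&\leq\Big(-\frac{25}{2}r+2+8r\Big)J^2D\ell_0<0,
\end{align*}
a contradiction.

\smallskip
\emph{Step 3: counting.} Fix a type. Choose a basis of $G\otimes\R$ from among the $g_i$ that begins with $g_{i_0}$ and whose first $u$ elements have indices in $I$. The values of $\alpha$ on this basis are integers in $[1,CR]$, and we use them as coordinates.

The first coordinate is at most $\ell_0^{-1}\log L$, so there are at most $C\ell_0^{-1}R^{b-2}$ choices for the first $b-1$ coordinates. Each choice confines $\alpha$ to a line, and by Step~1 it determines the restriction of $\alpha$ to $U$. By Step~2 there are then at most $C\ell_0^{-1}\log R$ possible stretch factors. By Corollary~\ref{C:two}, each occurs at most twice on the line. The type therefore contains at most $C\ell_0^{-2}R^{b-2}\log R$ classes.

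There are boundedly many pairs $(I,i_0)$ and at most $C\log R$ values of $D$. By \eqref{E:range}, the sum of $\ell_0^{-2}$ over the possible powers of $2$ is at most $C(\log R)^6$. Summing over all types proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
Parabolic classes are totally real by Theorem~\ref{T:HL}. Part (2) follows from \eqref{E:depth}, \eqref{E:dob} and $d\leq CR$. By \eqref{E:depth}, every class of sufficiently large depth has $\ell<\epsilon$, so part (1) follows from Proposition~\ref{P:small}. The classes of bounded depth lie on finitely many hyperplanes of the form $\alpha(w_j)=\text{constant}$, each of which contains at most $CR^{b-1}$ integral classes of norm at most $R$. Together with part (1), this gives $N(R)\leq CR^{b-1}$.
\end{proof}

\begin{remark}\label{R:Lehmer}
If Lehmer's Conjecture holds, then \eqref{E:mahler} bounds $\ell$ away from zero on totally real classes. By \eqref{E:depth}, all parabolic classes then have bounded depth.
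\end{remark}

\section{Cones with finitely many parabolic classes}

The following statement is proved in \cite[Theorem~4.2]{LRRSV} under Lehmer's Conjecture. It applies to both examples in \cite[\S3]{LRRSV}.

\begin{theorem}\label{T:finite}
If $\{\lambda_\alpha\mid\alpha\in\C_\Z\}$ has no accumulation point other than $1$, then $\C$ contains only finitely many parabolic classes.
\end{theorem}

\begin{proof}
Since the $g_i$ span $G\otimes\R$, it suffices to bound $n=\max a_i$ on totally real classes. Suppose that $\alpha$ is totally real and $n$ is large. By \eqref{E:dob}, both $\ell$ and $1-e^{-\ell}$ are at least $c(\log n)^{-3}$. One of the disjoint intervals $(n^{2^{-j-1}},n^{2^{-j}}]$, $1\leq j\leq r+1$, contains no $a_i$. Call it $(A,A^2]$, and let $Q$ be the truncation defined by $I=\{i\mid a_i\leq A\}$.

If $Q$ had no zero in the open unit disk, then factoring it would give
\[ (1-e^{-\ell})^A\leq|Q(e^{-\ell})|\leq Le^{-\ell A^2}. \]
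This is false for large $n$, because $A\geq n^{2^{-r-2}}$. So $Q$ has a zero $x_0$ with $0<|x_0|<1$, and in particular $I$ is nonempty. Also $I\neq\{1,\ldots,r\}$, since $n>A^2$.

Choose a rational class $\alpha'$ of norm at most $CA$ that agrees with $\alpha$ on $\{g_i\}_{i\in I}$, and let $\beta$ be a positive multiple of $\alpha-\alpha'$ that is integral. Then $\beta(g_i)=0$ for $i\in I$. For $i\notin I$ we have $\beta(g_i)>0$, since $a_i>A^2$ and $A$ is large. So $\alpha_j=\alpha+j\beta$ lies in $\C$ for all $j\geq0$, and $\alpha\wedge\beta\neq0$. A prime dividing $\alpha_j$ must divide $\alpha\wedge\beta$. Hence $\alpha_j$ is primitive whenever $j$ is divisible by all the primes dividing $\alpha\wedge\beta$.

As $j\to\infty$ through such values, $P_{\alpha_j}\to Q$ locally uniformly in the open unit disk. Hurwitz's theorem gives $\liminf\lambda_{\alpha_j}\geq1/|x_0|>1$. The numbers $\lambda_{\alpha_j}$ are at most $L$ by \eqref{E:depth}, and they take each value at most twice by Corollary~\ref{C:two}. They therefore have an accumulation point greater than $1$, contrary to hypothesis.
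\end{proof}

When $b=2$ there is a criterion that makes no assumption on the stretch factors. Regard the elements of $G$ as functions on the torus $\Hom(G,\mathbb C^*)\cong(\mathbb C^*)^2$. By Theorem~\ref{T:McMullen}, the points $z_\alpha=\exp(\mathfrak h(\alpha)\alpha)$, $\alpha\in\C$, form a connected real analytic arc in $\{\Theta=0\}$. This arc lies in a single irreducible component $V$.

\begin{theorem}\label{T:circle}
Suppose that $b=2$ and that $\C$ contains infinitely many parabolic classes. Then for one of the two wall classes $w$, every point $z\in V$ with $|w(z)|=1$ lies in the unit torus $S^1\times S^1$.
\end{theorem}

\begin{proof}
We use the following case of Yuan's equidistribution theorem \cite[Theorem~3.1]{Yu}, obtained by pulling back the canonically metrized $\mathcal O(1)$ on $\mathbb P^1$. Let $w$ be a nonconstant rational function on a smooth, projective, geometrically irreducible curve over a number field $k\subset\mathbb C$, and let $z_j$ be distinct algebraic points with $h(w(z_j))\to0$. Then the Galois orbits of the $z_j$ over $k$ equidistribute with respect to the normalized pullback under $w$ of Haar measure on the unit circle. The support of this measure is $\{|w|=1\}$.

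Take a sequence of distinct totally real classes $\alpha$ with $\depth(\alpha)=\alpha(w)$ for a fixed wall class $w$. Along this sequence $d\to\infty$. Indeed, the conjugates of $\lambda$ have modulus at most $L$, so bounded $d$ allows only finitely many $\lambda$. Each $\lambda$ allows finitely many values of $\alpha(w)$ by \eqref{E:depth}, and hence finitely many $\alpha$ by Corollary~\ref{C:two}.

The points $z_\alpha$ are distinct, and $w(z_\alpha)=\lambda^{\alpha(w)}$. By \eqref{E:depth} and \eqref{E:mahler},
\[ 0<h(w(z_\alpha))\leq\frac{2r\ell\,\alpha(w)}{d}\leq\frac Cd\longrightarrow0. \]
In particular $w$ is nonconstant on $V$. Let $k$ be a number field over which $V$ is defined. Since $\alpha$ is primitive, $\Q(z_\alpha)=\Q(\lambda)$, so the orbit of $z_\alpha$ over $k$ has at least $d/[k:\Q]$ points. By Lemma~\ref{L:basic}, at most $2r$ of them lie outside the unit torus. Apply equidistribution on the smooth projective model of $V$. The open set lying over $V-(S^1\times S^1)$ has limiting measure zero, so it is disjoint from $\{|w|=1\}$.
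\end{proof}

\end{document}
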